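# Semistable twists for arbitrary dual graphs and a projective compactification of the relative Picard functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chowdhury extended Caporaso's balancing condition to line bundles on reducible varieties of any dimension. She proved that semistable twists exist, and number at most $2^{n-1}$, when the dual graph is a tree with $n$ vertices. We remove the tree hypothesis, describe the set of semistable twists, and find the optimal bound for every graph in every dimension. In characteristic zero we also construct a projective moduli scheme for this stability condition, for any family of reduced canonically polarized local complete intersections.

## 1. Introduction

### 1.1. The problem and previous results

Let $\mathfrak X\to\Delta$ be a flat proper morphism from a smooth variety to a smooth curve over a field $k$. Let $X=X_1\cup\dots\cup X_n$ be a connected reduced fibre of dimension $d\ge1$, and put $K=\omega_X$. We do not assume normal crossings. The *dual graph* $\Gamma$ has vertices $1,\dots,n$, with one edge $ij$ whenever $i\ne j$ and $X_i\cap X_j\neq\emptyset$.

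For $a\in\mathbb Z^n$ put $D_a=\sum a_iX_i$. The *twists* of a line bundle $L$ on $X$ are the bundles $L(a)=L\otimes\mathcal O_{\mathfrak X}(D_a)|_X$. The limits on $X$ of a line bundle on $\mathfrak X\setminus X$ are the twists of any one limit.

Square brackets denote intersection numbers. Polynomials in $m$ are ordered by their values for $m\gg0$. For a union of components $Y$ and a line bundle $M$ on $X$, Chowdhury [Ch, §3] defines

$$e_Y(M)=d!\left(\frac{\chi(X,M)}{d+1}\sum_{j=1}^{d+1}\binom{d+1}{j}(-1)^{j-1}[M^{d+1-j}Y^j]-[M^dX]\,\chi(Y,M)\right).$$

Given a line bundle $H$, she calls $L$ *$H^-$-semistable* if $e_Y(L+mH)\le0$ for all $Y$, and *$H^+$-semistable* if $e_Y(L+mH)\ge0$ for all $Y$. Her main theorem is the following.

> **Theorem** [Ch, §6]. Suppose that $X$ has simple normal crossings and that $\Gamma$ is a tree. Suppose that $[K^dX][K^{d-1}X_iX_j]$ is positive on every edge (resp. negative on every edge). Then every line bundle has at least one and at most $2^{n-1}$ twists that are $K^-$-semistable (resp. $K^+$-semistable).

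The tree hypothesis excludes all cycles of components, and in particular all triple intersections. I know of no later improvement for $d\ge2$. The construction of a proper moduli space is left open in [Ch, §1.2].

For curves, both problems are solved [OS, Ca, Pa]. In higher dimension, Altman and Kleiman [AK] treat integral fibres. Projective moduli spaces are known for Gieseker stability [Si] and multi-Gieseker stability [GRT]. For more general polynomial conditions on a smooth variety, [MPT] constructs proper algebraic spaces under a boundedness hypothesis. The recent logarithmic theory [DHKMS] gives results on the Picard group for curves. Chowdhury's condition involves the higher Chern classes of $X$, and it differs from Gieseker stability for $K$ already on surfaces (§6).

### 1.2. Semistable twists

For a line bundle $H$ on $X$ set

$$\beta_i=[H^dX][KH^{d-1}X_i]-[KH^{d-1}X][H^dX_i],$$

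$$w_{ij}=d\,[KH^{d-1}X][H^{d-1}X_iX_j]-(d-1)[H^dX][KH^{d-2}X_iX_j].$$

The last term is omitted if $d=1$. Call $H$ *admissible* if every $\beta_i$ vanishes and the $w_{ij}$ on the edges of $\Gamma$ are all positive or all negative. Then "semistable" means $H^-$-semistable in the first case and $H^+$-semistable in the second.

For $H=K$ we have $\beta_i=0$ and $w_{ij}=[K^dX][K^{d-1}X_iX_j]$. So $K$ is admissible under Chowdhury's hypothesis. It is also admissible, for any $\Gamma$, whenever $K$ or $-K$ is ample.

A *flip* of an acyclic orientation turns a sink into a source, or conversely. Let $\varphi(\Gamma)$ be the largest size of a class of acyclic orientations of $\Gamma$ under flips.

**Theorem A.** *Let $\Gamma$ be arbitrary, let $H$ be admissible, and let $L$ be any line bundle on $X$.*

1. *$L$ has a semistable twist $L'$. It is the only one if and only if the polynomial $e_Y(L'+mH)$ is nonzero for all $\emptyset\ne Y\ne X$.*
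2. *There is a partition of $\Gamma$ into connected blocks such that the semistable twists correspond bijectively to one flip class of acyclic orientations of the graph obtained by contracting the blocks.*
3. *For each block $I$ there is a line bundle $N_I$ on $X_I=\bigcup_{i\in I}X_i$ such that every semistable twist has a filtration with associated graded sheaf $\bigoplus_IN_I$.*
4. *There are at most $\varphi(\Gamma)$ semistable twists. This number is $2^{n-1}$ for a tree and at most $3\cdot2^{n-3}$ for every other graph. It is $\binom n{\lfloor n/2\rfloor}$ for a cycle and $n$ for a complete graph.*
5. *Over an algebraically closed field, the bound $\varphi(\Gamma)$ is attained for every connected simple graph $\Gamma$ and every $d$, with $X$ simple normal crossings and $H=K$ ample.*

### 1.3. A projective compactification

Now let $k$ be algebraically closed of characteristic zero, and let $S$ be a quasi-projective $k$-scheme. Let $f:\mathcal X\to S$ be flat and projective. Assume that its geometric fibres are connected reduced local complete intersections of dimension $d\geq 1$ with ample dualizing sheaf $K$. The total space may be singular.

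Let $F$ be a coherent sheaf on a closed fibre $X$. Let $\tau(F)\in A_*(X)_{\mathbb Q}$ be its Riemann–Roch class [Fu, §18.3], and let $t$ be the Todd class of the virtual tangent bundle of $X$. Put

$$P_F(m)=\int e^{mK}\cap\tau(F)=\chi(F\otimes K^m),\qquad C_F(m)=\int e^{mK}t^{-1}\cap\tau(F).$$

A *rank-one sheaf* is a pure $d$-dimensional sheaf with rank one on every component of $X$. Call it *semistable* if

$$P_{F'}C_F\le P_FC_{F'}\quad\text{for all subsheaves }F'\subset F,$$

and *stable* if the inequality is strict for $0\ne F'\ne F$. Two semistable sheaves on a fibre are *S-equivalent* if they have filtrations, by subsheaves giving equality, with isomorphic associated graded sheaves.

**Theorem B.** *Fix the polynomials $(P,C)$ of a rank-one sheaf.*

1. *The functor of flat families of semistable sheaves with these polynomials is universally corepresented by a scheme $J$ that is projective over $S$. Its closed points are the S-equivalence classes.*
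2. *If $(T,0)$ is a smooth pointed curve over $S$, every such family over $T\setminus0$ extends over $T$. The limit is unique up to S-equivalence.*
3. *An open subscheme of $J$ represents the subfunctor of stable line bundles with polynomials $(P,C)$ in the relative Picard functor. On an integral fibre every rank-one sheaf is stable.*
4. *Suppose that a fibre $X$ occurs in some family as in §1.1. Then a line bundle on $X$ is semistable if and only if it is $K^-$-semistable in Chowdhury's sense.*

The boundary points of $J$ are torsion-free sheaves. We do not describe them as line bundles on modifications of the fibres, which is the other approach discussed in [Ch].

**Methods and credit.** For Theorem A we show that the $e_Y$ are the differences of one submodular function. This function is a local version of the Chow height, whose minimization by semistable limits appears in Wang–Xu [WX]. Passing from local to global minima is a standard step in discrete convex analysis [Mu]. The cells of §3 are those found for curves in [OS], and their relation to flips is known; see [DMR].

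Theorem B follows Simpson's construction, with properness obtained by Langton's method [La] as in [ACK]. The new ingredient is Lemma 5, which produces vector bundles that play the role of the powers of a polarization.

## 2. A potential function

We work in the setting of §1.1. Consider a power series in Chern classes of bundles on $X$ in which every monomial contains some factor $X_i$. Define its integral by

$$\int gX_i=\deg(g\cap[X_i]).$$

This does not depend on the chosen factor [Fu, Theorem 2.4]. Since $\mathcal O_{\mathfrak X}(X)|_X$ is trivial, $\int gXX_i=0$.

Put $t=\operatorname{td}(T_{\mathfrak X}|_X)=1-K/2+\cdots$. Riemann–Roch for the divisor $Y\subset\mathfrak X$ [Fu, Corollary 18.3.1] gives

$$\chi(Y,M)=\int e^M(1-e^{-Y})\,t.$$

Fix $L$ and $H$, and set

$$P=\chi(X,L+mH)=\int Xe^{L+mH}t,\qquad C=\frac{[(L+mH)^dX]}{d!}=\int Xe^{L+mH}.$$

Neither polynomial changes when $L$ is twisted. Define $\Psi:\mathbb Z^n\to\mathbb Q[m]$ by

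$$\Psi(a)=\int e^{L+mH}(e^{D_a}-1)(P-Ct).$$

Write $1_Y$ for the indicator vector of $Y$, and $\mathbf 1=1_X$. The definition of $e_Y$ gives

$$\Psi(a)-\Psi(a-1_Y)=\int e^{L(a)+mH}(1-e^{-Y})(P-Ct)=\frac{e_Y(L(a)+mH)}{(d!)^2}.\tag{1}$$

For $Y=X$ this is $PC-CP=0$. Hence $\Psi(a+\mathbf 1)=\Psi(a)$.

**Lemma 1.** *There is a linear form $\ell$ with $\ell(\mathbf 1)=0$ such that*

$$4\,d!\,(d-1)!\,\Psi(a)=2m^{2d-1}\sum_i\beta_ia_i+m^{2d-2}q(a)+(\text{lower powers of }m),$$

*where $q(a)=\sum_{i<j}w_{ij}(a_i-a_j)^2+\ell(a)$.*

*Proof.* Write $P-Ct=C(1-t)-(C-P)$. We have

$$C=\frac{[H^dX]}{d!}m^d+\cdots,\qquad C-P=\frac{[KH^{d-1}X]}{2(d-1)!}m^{d-1}+\cdots.$$

So the part of $\Psi$ that is homogeneous of degree $j$ in $a$, for $1\le j\le d+1$, has degree at most $2d-j$ in $m$. Its coefficient of $m^{2d-j}$ is

$$\frac{(d+1-j)[H^dX][KH^{d-j}D_a^j]-d\,[KH^{d-1}X][H^{d+1-j}D_a^j]}{2\,j!\,d!\,(d+1-j)!}.$$

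For $j=1$ the numerator is $d\sum\beta_ia_i$. For $j=2$ it is $-\sum_{i,i'}w_{ii'}a_ia_{i'}$. The rows of the symmetric matrix $(w_{ii'})$ sum to zero, so this equals $\sum_{i<i'}w_{ii'}(a_i-a_{i'})^2$.

The only other contribution to $m^{2d-2}$ comes from $j=1$ and is linear in $a$. It vanishes at $\mathbf 1$ because $\Psi(\mathbf 1)=0$. ∎

Since $\sum\beta_i=0$, Lemma 1 and (1) show that no line bundle is $H^\pm$-semistable unless all $\beta_i$ vanish. That part of admissibility is therefore necessary.

Assume from now on that $H$ is admissible with $w_{ij}>0$ on edges. In the negative case, replace $\Psi$ by $-\Psi$. The quadratic part of $q$ is positive definite on $\mathbb R^n/\mathbb R\mathbf 1$, and it vanishes at $a$ if $\mathcal O(D_a)|_X$ is trivial. Thus the twists of $L$ correspond bijectively to $\mathbb Z^n/\mathbb Z\mathbf 1$.

Write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

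**Lemma 2.** *We have $\Psi(a\vee b)+\Psi(a\wedge b)\le\Psi(a)+\Psi(b)$. Equality holds if and only if no edge joins $\{i:a_i>b_i\}$ to $\{i:a_i<b_i\}$.*

*Proof.* Put $c=a\wedge b$. The left side minus the right side is

$$\int e^{L(c)+mH}(e^{D_{a-c}}-1)(e^{D_{b-c}}-1)(P-Ct).$$

If there is no such edge, the divisors $D_{a-c}$ and $D_{b-c}$ are disjoint, so the integral vanishes. Otherwise, by Lemma 1, its leading coefficient is a positive multiple of $-\sum_{i\ne j}w_{ij}(a-c)_i(b-c)_j<0$. ∎

**Proposition 3.** *The set $\mathrm{Min}$ of global minimizers of $\Psi$ is nonempty and finite modulo $\mathbb Z\mathbf 1$. The twist $L(a)$ is semistable if and only if $a\in\mathrm{Min}$. If $a,b\in\mathrm{Min}$, then $a-b$ changes by at most $1$ along each edge.*

*Proof.* The function $q$ attains its minimum on a nonempty finite subset of $\mathbb Z^n/\mathbb Z\mathbf 1$. The global minimizers of $\Psi$ are its minimizers on that subset.

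By (1) and periodicity, $L(a)$ is semistable exactly when $\Psi(a)\le\Psi(a+1_Y)$ for all $Y$. So global minimizers are semistable.

Conversely, let $L(a)$ be semistable and let $b\in\mathbb Z^n$. We may assume $\min_i(b-a)_i=0$. We prove $\Psi(b)\ge\Psi(a)$ by induction on $c=\max_i(b-a)_i$, the case $c=0$ being trivial. For $c\ge1$ put $Y=\{i:(b-a)_i=c\}$. The vectors $b$ and $a+(c-1)\mathbf 1$ have meet $b-1_Y$ and join $a+(c-1)\mathbf 1+1_Y$. Lemma 2 gives

$$\Psi(b)-\Psi(b-1_Y)\ge\Psi(a+1_Y)-\Psi(a)\ge0,$$

and the induction hypothesis applies to $b-1_Y$.

Finally, let $a,b\in\mathrm{Min}$ and $c\in\mathbb Z$. Lemma 2 must be an equality for the minimizers $a$ and $b+c\mathbf 1$. Hence no edge joins $\{a-b>c\}$ to $\{a-b<c\}$. As $c$ is arbitrary, the last assertion follows. ∎

## 3. Proof of Theorem A

### 3.1. Cells

A *cell* is a nonempty set

$$\Sigma=\{a\in\mathbb Z^n: a_i-a_j\le\gamma_{ij}\text{ for all ordered adjacent pairs }(i,j)\},$$

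where each bound $\gamma_{ij}$ is attained on $\Sigma$ and $\gamma_{ij}+\gamma_{ji}\in\{0,1\}$. Call an edge *rigid* if this sum is $0$. The *blocks* are the connected components of the spanning subgraph of rigid edges.

For $a\in\Sigma$, draw an arrow $i\to j$ if $a_i-a_j=\gamma_{ij}$. A rigid edge gets both arrows, and any other edge gets exactly one.

**Lemma 4.** *Let $\Sigma$ be a cell.*

1. *Every edge within a block is rigid. The arrows of $a\in\Sigma$ induce an acyclic orientation $o_a$ of the contracted graph.*
2. *If $a\le b$ lie in $\Sigma$, one can pass from $a$ to $b$ within $\Sigma$ by adding indicator vectors of blocks, one at a time.*
3. *The map $a\mapsto o_a$ is a bijection from $\Sigma/\mathbb Z\mathbf 1$ to a flip class.*

*Proof.* Along a directed closed walk the $\gamma_{ij}$ sum to zero. So each of the corresponding inequalities is an equality on all of $\Sigma$. Since the opposite bounds are attained, every edge of the walk is rigid. This proves (1).

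For a block $I$, we have $a+1_I\in\Sigma$ exactly when $I$ is a sink of $o_a$, and $a-1_I\in\Sigma$ exactly when $I$ is a source. In either case the orientation changes by a flip at $I$.

Suppose $u=b-a\ge0$ is nonzero. An arrow $i\to j$ of $a$ forces $u_i\le u_j$. Therefore the set where $u$ is maximal is a union of blocks that no arrow leaves. It contains a sink $I$. Then $a+1_I\in\Sigma$ and $a+1_I\le b$, so (2) follows by induction.

By (2), the $o_a$ lie in one flip class. They exhaust it, because every flip is realized in $\Sigma$. Finally, $o_a$ determines $a_i-a_j$ on every edge, and hence determines $a$ modulo $\mathbb Z\mathbf 1$. ∎

### 3.2. Parts (1)–(3)

Put $\gamma_{ij}=\max_{a\in\mathrm{Min}}(a_i-a_j)$. By Proposition 3, these numbers define a cell $\Sigma\supset\mathrm{Min}$. We show that $\Sigma=\mathrm{Min}$.

Let $I$ be a block. Lemma 4(2), applied to $a\le a+\mathbf 1$, gives some $b$ with $b,b+1_I\in\Sigma$. For any such $b$, the differences $b_i-b_j$ on all edges meeting $I$ are prescribed. So $b$ is determined on $I$ and its neighbours up to a common constant. It follows that

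$$N_I=L(b+1_I)|_{X_I}$$

does not depend on $b$, up to isomorphism. By (1), neither does $c_I=\Psi(b+1_I)-\Psi(b)$. Periodicity gives $\sum_Ic_I=0$.

Fix $a^0\in\mathrm{Min}$, and let $\Sigma_{\mathbb Q}\subset\mathbb Q^n$ be defined by the inequalities of $\Sigma$. For $x\in\Sigma_{\mathbb Q}$, the vector $x-a^0$ is constant on blocks. Put

$$\widetilde\Psi(x)=\Psi(a^0)+\sum_I(x-a^0)_I\,c_I.$$

By Lemma 4(2), this affine function agrees with $\Psi$ on $\Sigma$. Every $x\in\Sigma_{\mathbb Q}$ is the average over $y\in[0,1)$ of the points $\lfloor x+y\mathbf 1\rfloor\in\Sigma$. Hence $\widetilde\Psi\ge\Psi(a^0)$ on $\Sigma_{\mathbb Q}$.

Let $\bar a$ be the average of a set of representatives of $\mathrm{Min}/\mathbb Z\mathbf 1$. Then $\widetilde\Psi(\bar a)=\Psi(a^0)$. On a nonrigid edge both possible differences occur in $\mathrm{Min}$, so both inequalities for that edge are strict at $\bar a$. Thus $\bar a\pm\varepsilon1_I\in\Sigma_{\mathbb Q}$ for small rational $\varepsilon>0$. This forces $c_I=0$ for every $I$, and so $\Sigma=\mathrm{Min}$.

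Part (2) now follows from Lemma 4(3).

For part (1), existence is in Proposition 3. Let $a\in\mathrm{Min}$. If $e_Y(L(a)+mH)$ vanishes identically for a proper nonempty $Y$, then $a-1_Y$ is a second minimizer. Conversely, if there is a second minimizer, there are at least two blocks. A source $I$ of $o_a$ then gives $e_{X_I}(L(a)+mH)=0$.

For part (3), choose a chain $a-\mathbf 1=b_0<\dots<b_s=a$ as in Lemma 4(2). Each block is used exactly once. The subsheaves

$$L(a)\otimes\bigl(\mathcal O_{\mathfrak X}(D_{b_j-a})/\mathcal O_{\mathfrak X}(-X)\bigr)\subset L(a)$$

form a filtration whose graded pieces are the $N_I$.

### 3.3. Part (4)

For an acyclic orientation $o$ of $\Gamma$ put

$$\Sigma(o)=\{u\in\mathbb Z^n:u_j-u_i\in\{0,1\}\text{ whenever }i\to j\text{ in }o\}.$$

This set contains $0$ and the indicator vectors of the final segments of a linear order extending $o$. So it is a cell with no rigid edges. By Lemma 4, $\Sigma(o)/\mathbb Z\mathbf 1$ is in bijection with the flip class of $o$.

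Given $a\in\mathrm{Min}$, order the blocks compatibly with $o_a$, and order the vertices within each block arbitrarily. The resulting acyclic orientation $o$ of $\Gamma$ satisfies $\mathrm{Min}\subset a+\Sigma(o)$. This proves the bound $\varphi(\Gamma)$.

For a tree, the edge differences can be chosen independently, so $\varphi=2^{n-1}$. For a complete graph, flips rotate a linear order, so $\varphi=n$. For a cycle, $\Sigma(o)/\mathbb Z\mathbf 1$ corresponds to all orientations with the same number of clockwise edges as $o$, so $\varphi=\binom n{\lfloor n/2\rfloor}$.

A connected graph that is not a tree has a connected spanning subgraph with exactly one cycle, of some length $g\ge3$. Deleting edges only enlarges $\Sigma(o)$. Therefore

$$\varphi(\Gamma)\le\binom g{\lfloor g/2\rfloor}2^{n-g}\le3\cdot2^{n-3}.$$

### 3.4. Part (5)

Let $Z$ be a nodal curve with smooth components $Z_i$ of genus $2$ and one node for each edge of $\Gamma$. It has a smoothing with smooth total space. Choose $o$ in a largest flip class, and choose $L$ with $\deg L|_{Z_i}=1+\operatorname{indeg}_o(i)$.

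For $a\in\Sigma(o)$ we have $\deg L(a)|_{Z_i}=1+\operatorname{indeg}_{o_a}(i)$. So $\chi(Y,L(a))$ is the number of edges of $o_a$ entering $Y$ from outside. In particular $\chi(Z,L(a))=0$, and

$$e_Y(L(a))=-\deg L\cdot\chi(Y,L(a))\le0.$$

By Lemma 1 with $d=1$, the polynomial $e_Y(L(a)+mK_Z)$ is constant. We thus have $\varphi(\Gamma)$ semistable twists.

For $d>1$, multiply the family by a smooth projective variety $W$ of dimension $d-1$ with $K_W$ ample. Euler characteristics and integrals of exponentials are multiplicative on products. So for any line bundle $L'$ on $Z$,

$$e_{Y\times W}(\mathrm{pr}^*L'+mK)=(d!)^2\,\chi(W,mK_W)\,\frac{(mK_W)^{d-1}}{(d-1)!}\,e_Y(L'+mK_Z).$$

The factor is positive for $m\gg0$, so the number of semistable twists is unchanged. This completes the proof of Theorem A. ∎

**Remark (K3 degenerations).** Suppose that $d=2$, that $K$ is numerically trivial, and that $\chi(\mathcal O_X)=2$. With $M=L+mH$ and $c_2=c_2(T_{\mathfrak X}|_X)$ we get

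$$\Psi(a)=[M^2D_a]+[MD_a^2]+\tfrac13[D_a^3]-\tfrac1{24}[M^2X][c_2D_a].$$

As before, semistable bundles can exist only if the $m^2$ term vanishes, that is, if $24[H^2X_i]=[H^2X][c_2X_i]$ for all $i$. In that case the coefficient of $m$ is $-\sum_{i<j}[HX_iX_j](a_i-a_j)^2$ plus a linear form. Our proof used admissibility only to obtain a leading coefficient of this shape. So, for ample $H$ satisfying these equations, Theorem A(1)–(4) holds for $H^+$-semistability. This applies to Kulikov degenerations of Type III as well as Type II.

## 4. Semistable sheaves

We now work in the setting of §1.3. Individual sheaves live on closed fibres of $f$, and parameter schemes are of finite type over $S$.

Choose a very ample line bundle $\mathcal O(1)$ on $\mathcal X$ that restricts to a fixed power $K^e$ on each fibre. It gives a regular embedding $\mathcal X\subset\mathbb P^N_S$, which we may take to have positive codimension $\rho$. Let $\mathcal N$ be a twist of the normal bundle by a power of $\mathcal O(1)$, chosen so that $\mathcal N(-1)$ is globally generated. Consider the finite-dimensional graded algebra

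$$\mathcal R=\mathbb Q[h,c_1,\dots,c_\rho]/(\text{degree}>d),\qquad\deg h=1,\quad\deg c_i=i.$$

It acts on the Chow groups of fibres through $h=c_1(\mathcal O(1))$ and $c_i=c_i(\mathcal N)$. The class $K$ is represented by $h/e$. The class $t^{-1}$ is represented by an element $1+K/2+\cdots$ of $\mathcal R$.

For $u\in\mathcal R$ write $\langle u,F\rangle=\int u\cap\tau(F)$. This is additive in $F$. We use two facts from [Fu, §18.3]: the top-dimensional term of $\tau(F)$ is the fundamental cycle of $F$, and $\chi(F\otimes E)=\int\operatorname{ch}(E)\cap\tau(F)$ for a vector bundle $E$.

### 4.1. Positive bundles with prescribed Chern character

Call a sequence $(E_p)_{p\gg0}$ of vector bundles on $\mathcal X$ *positive* if, for every bounded family of sheaves, there is $p_0$ such that $H^i(F\otimes E_p)=0$ for all $i>0$, all $p\ge p_0$ and all $F$ in the family. By Castelnuovo–Mumford regularity, the $F\otimes E_p$ are then also globally generated for $p\gg0$.

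Let $\sigma_p$ be the automorphism of $\mathcal R$ that multiplies the degree $j$ part by $p^{-j}$.

**Lemma 5.** *There is an integer $c>0$ with the following property. If $u_p\in\mathcal R$ and $\sigma_pu_p\to e^{ch}$, then there are a positive sequence $(E_p)$ and rational numbers $\lambda_p>0$ such that, for $p\gg0$,*

$$\chi(F\otimes E_p)=\lambda_p\langle u_p,F\rangle\quad\text{for all }F.$$

*Moreover, for every $u\in\mathcal R$, the number $\langle u,F\rangle$ is locally constant in flat families.*

*Proof.* For $l\ge0$ and positive integers $s_0,\dots,s_l$, consider

$$A_p=\mathcal O(s_0p)\otimes\operatorname{Sym}^{s_1p}\mathcal N\otimes\dots\otimes\operatorname{Sym}^{s_lp}\mathcal N.$$

This is the pushforward of the $p$-th power of an ample line bundle on the $l$-fold fibre product of $\mathbb P(\mathcal N)$ over $\mathcal X$. The projection formula and Serre vanishing show that $(A_p)$ is positive.

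The splitting principle defines $\operatorname{ch}A_p$ as an element of $\mathcal R$. Let $x_1,\dots,x_\rho$ be the Chern roots of $\mathcal N$, and let $\eta_j$ be their complete symmetric function of degree $j$. The class $\sigma_p\operatorname{ch}(\operatorname{Sym}^{sp}\mathcal N)$, divided by the rank, is a Riemann sum for the average of $\exp(s\sum y_ix_i)$ over the standard simplex. It therefore converges to

$$\sum_j\frac{(\rho-1)!}{(\rho-1+j)!}\,s^j\eta_j.$$

So $\sigma_p\operatorname{ch}(A_p)/\operatorname{rk}A_p$ converges to a polynomial in $s_0,\dots,s_l$ whose coefficients are nonzero multiples of the products $h^{j_0}\eta_{j_1}\cdots\eta_{j_l}$. These products span $\mathcal R$. Hence we can choose sequences $A^1_p,\dots,A^g_p$ of this form whose limits are a basis of $\mathcal R$.

Put $b_p^i=\operatorname{ch}(A^i_p)/\operatorname{rk}A^i_p$. For $p\gg0$ these classes are also a basis. Thus every $\langle u,F\rangle$ is a fixed rational combination of Euler characteristics $\chi(F\otimes A^i_p)$. This proves the last assertion of the lemma.

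Some twist of $\mathcal N^\vee$ is globally generated. So we can choose $c$ such that $(A_p^i)^\vee(cp)$ is globally generated for all $i$ and $p$. A globally generated bundle of rank $r$ on $\mathcal X$ is generated by $r+\dim\mathcal X$ general sections. With $\nu=1+\dim\mathcal X$, dualizing gives exact sequences of vector bundles

$$0\to A^i_p\to\mathcal O(cp)^{\oplus\nu\operatorname{rk}A^i_p}\to\bar A^i_p\to0.$$

The long exact cohomology sequence shows that $(\bar A^i_p)$ is positive.

Write $g\nu(u_p-e^{cph})=\sum_i\xi_p^ib_p^i$ with $\xi^i_p\in\mathbb Q$. Applying $\sigma_p$ shows that $\xi_p^i\to0$. Since $\operatorname{ch}\bar A^i_p/\operatorname{rk}A^i_p=\nu e^{cph}-b^i_p$, we have

$$g\nu\,u_p=\sum_i\frac{(1+\xi_p^i)\operatorname{ch}A^i_p+\operatorname{ch}\bar A^i_p}{\operatorname{rk}A^i_p}.$$

For $p\gg0$ all coefficients are positive rational numbers. Clear denominators, and let $E_p$ be the corresponding direct sum of copies of the $A_p^i$ and $\bar A_p^i$. ∎

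### 4.2. The stability function

Fix $(P,C)$. For any sheaf $F'$ put

$$\theta(F')=P_{F'}C-PC_{F'}=\langle e^{mK}(C-Pt^{-1}),F'\rangle\in\mathbb Q[m].$$

A rank-one sheaf $F$ with polynomials $(P,C)$ has $\theta(F)=0$. It is semistable exactly when $\theta\le0$ on its subsheaves.

Write $P=vm^d/d!+\cdots$, where $v>0$. Then $C-P=vm^{d-1}/(2(d-1)!)+\cdots$. Now

$$C-Pt^{-1}=(C-P)-P\,(t^{-1}-1).$$

So the component of $e^{mK}(C-Pt^{-1})$ in $\mathcal R^j$ has degree at most $j+d-1$ in $m$. Its coefficient of $m^{j+d-1}$ is $\frac{v(d-j)}{2\,j!\,d!}K^j$, which vanishes for $j=d$. Consequently

$$e^{mK}(C-Pt^{-1})=\sum_{j=1-d}^{d-1}m^{j+d-1}\theta_j,\qquad\theta_j\in\kappa_jh^j+\mathcal R^{>j}\quad(0\le j\le d-1),\tag{2}$$

with rational numbers $\kappa_j>0$.

If $F'\neq0$ has dimension $i<d$, then $\langle\theta_j,F'\rangle=0$ for $j>i$ and $\langle\theta_i,F'\rangle>0$. Thus $\theta(F')>0$. In particular, saturating a nonsaturated subsheaf of a rank-one sheaf strictly increases $\theta$.

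The saturated subsheaves of a rank-one sheaf $F$ are the kernels of the maps

$$F\to F_Y=F|_Y/(\text{maximal subsheaf of dimension}<d),$$

one for each union of components $Y$.

**Lemma 6.**

1. *If $F$ ranges over a bounded family of rank-one sheaves, then its saturated subsheaves and the quotients $F_Y$ range over bounded families.*
2. *Fix a polynomial $\theta^*$ of degree at most $2d-2$. The rank-one sheaves with polynomials $(P,C)$ all of whose subsheaves satisfy $\theta\le\theta^*$ form a bounded family.*
3. *In a flat family, having generic rank one on every component is an open and closed condition. Being a semistable rank-one sheaf is an open condition.*

*Proof.* (1) Reduced equidimensional subschemes of $\mathbb P^N$ of bounded degree form a bounded family [Gr, Lemme 2.4]. So the $Y$ are bounded, and hence so are the $F|_Y$. Write $\hat\mu$ for the slope defined by the top two Hilbert coefficients. For $Y\neq\emptyset$ we have $\hat\mu(F_Y)\le\hat\mu(F|_Y)$. Grothendieck's lemma says that the pure $d$-dimensional quotients of a bounded family with $\hat\mu$ bounded above are bounded [HL, Lemma 1.7.9]. So the $F_Y$ are bounded, and therefore so are the kernels.

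(2) For $F'\subset F$, the hypothesis bounds $\langle\theta_{d-1},F'\rangle$ from above. By (2), this number differs from $\kappa_{d-1}\langle h^{d-1},F'\rangle$ by the degree of a fixed element of $\mathcal R^d$ on the support of $F'$. That degree takes finitely many values, since the supports are bounded. So $\hat\mu(F')$ is bounded above. Pure sheaves on $\mathbb P^N$ with fixed Hilbert polynomial and a uniform upper bound on the slopes of their subsheaves are bounded [Si, Theorem 1.1].

(3) The fibres of $f$ are reduced. By the fibrewise flatness criterion, a flat family of sheaves is therefore locally free near every generic point of every fibre. Consider the set of parameters where the rank is different from one on some component. It is open because $f$ is universally open. It is stable under specialization because the closure of a component of a fibre contains a component of each specialized fibre. So it is also closed.

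Purity is open [HL, Proposition 2.3.1]. A rank-one sheaf is unstable exactly when it has a quotient with $\theta<0$. By (1), finitely many Hilbert polynomials of quotients suffice to detect this in a given family. Since $\theta$ is locally constant on the corresponding projective Quot schemes, the unstable locus is closed. ∎

### 4.3. Semistable limits

**Lemma 7.** *Let $(T,0)$ be a smooth connected pointed curve over $S$. A flat family of semistable sheaves with polynomials $(P,C)$ over $T\setminus0$ extends to such a family over $T$.*

*Proof.* The question is local near $0$, so assume that $0$ is cut out by a function $z$. Choose a coherent extension $\mathcal F$ without $z$-torsion. It is flat over $T$.

We first make the special fibre pure. Let $Z$ be the support of its maximal subsheaf of dimension less than $d$. Let $j$ be the inclusion of the complement of $Z$ in $\mathcal X_T$. The associated points of $\mathcal F$ have closures of dimension $d+1$, and $Z$ meets each closure in codimension at least two. Hence $\mathcal F^0=j_*j^*\mathcal F$ is coherent [EGA, §5.11]. It is flat, and its special fibre embeds in $j_*j^*(\mathcal F/z\mathcal F)$, so this fibre is pure. By Lemma 6(3) it is a rank-one sheaf.

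Suppose that $\mathcal F^i$ has been constructed and that its special fibre $F^i$ is unstable. Among the finitely many saturated subsheaves of $F^i$, choose $B^i$ with $\theta$ maximal, and maximal under inclusion subject to this. Put $G^i=F^i/B^i$. Then $\theta(B^i)>0$, every subsheaf of $F^i$ has $\theta\le\theta(B^i)$, and every nonzero subsheaf of $G^i$ has $\theta<0$.

Set $\mathcal F^{i+1}=\ker(\mathcal F^i\to G^i)$. There is an exact sequence

$$0\to G^i\xrightarrow{\,z\,}F^{i+1}\to B^i\to0.$$

So $F^{i+1}$ is a rank-one sheaf, and

$$\theta(B^{i+1})\le\theta(B^{i+1}\cap G^i)+\theta(B^i)\le\theta(B^i).$$

If the two ends are equal, then $B^{i+1}\cap G^i=0$, so $z:G^i\to G^{i+1}$ is injective.

Suppose that the process never stops. Lemma 6(2), with $\theta^*=\theta(B^0)$, shows that the $F^i$ are bounded. By Lemma 6(1), so are the $B^i$ and $G^i$. Thus $\theta(B^i)$ is eventually constant, and the maps $G^i\to G^{i+1}$ are eventually injective. Only finitely many Hilbert polynomials occur, so these maps are eventually isomorphisms. Renumber so that this holds for all $i\ge0$.

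The $z$-adic filtration of $\mathcal F^0/\mathcal F^l$ then has graded pieces $G^0,\dots,G^{l-1}$, and multiplication by $z$ identifies consecutive pieces. So this quotient is flat over $\mathcal O_T/z^l$, with special fibre $G^0$.

Consider the relative Quot scheme of quotients of $\mathcal F^0$ with polynomials $(P_{G^0},C_{G^0})$. It is proper over $T$ and has a point over $\mathcal O_T/z^l$ for every $l$. Hence it surjects onto $T$. Since $\theta(G^0)<0$, this contradicts semistability over $T\setminus0$. ∎

## 5. Proof of Theorem B

**Step 1: the bundles.** With $c$ as in Lemma 5, set

$$u_p=\frac{(cp)^d}{d!}h^d+\sum_{j=0}^{d-1}\frac{(cp)^j}{j!\,\kappa_j}\theta_j+\sum_{j=1-d}^{-1}p^j\theta_j.$$

By (2), $\sigma_pu_p\to e^{ch}$. Let $(E_p)$ be the positive sequence given by Lemma 5.

Write $r(F')=\langle h^d,F'\rangle\in\mathbb Z_{\ge0}$. If $F$ has polynomials $(P,C)$, then $r=r(F)$ is fixed and every $\langle\theta_j,F\rangle$ vanishes. So $\chi(F\otimes E_p)$ is positive and independent of $F$. For any sheaf $F'$ we can write

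$$\frac{\chi(F'\otimes E_p)}{\chi(F\otimes E_p)}=\frac{r(F')}r+\varepsilon_p(F').\tag{3}$$

Here $\varepsilon_p(F')$ is a combination of the terms $p^{j-d}\langle\theta_j,F'\rangle$ with fixed positive coefficients. Thus $\varepsilon_p(F')\to0$, and for $p\gg0$ it has the sign of $\theta(F')$. Both statements hold uniformly on bounded families. If $\theta(F')=0$, then $\varepsilon_p(F')=0$ for all $p$.

By Lemma 6 we can fix $p$ such that, for every semistable $F$ and every saturated $F'\subset F$:

- $F'\otimes E_p$ is globally generated and has no higher cohomology;
- $\varepsilon_p(F')$ has the sign of $\theta(F')$.

**Step 2: the parameter space.** Let $V$ be a vector space of dimension $\chi(F\otimes E_p)$. Let $Q$ be the projective $S$-scheme of quotients $V\otimes E_p^\vee\to F$ with polynomials $(P,C)$. Let $U\subset Q$ be the open subscheme where $F$ is a semistable rank-one sheaf and $V\to H^0(F\otimes E_p)$ is an isomorphism. By cohomology and base change, the stack of semistable sheaves is $[U/\mathrm{GL}(V)]$. Scalars act trivially on $U$.

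For a point of $Q$ and a subspace $V'\subset V$, let $F_{V'}\subset F$ be the image of $V'\otimes E_p^\vee$. These sheaves form a bounded family. Choose $p'$ so large that, for all of them,

$$|\varepsilon_{p'}(F_{V'})|<\frac1{r\dim V}.\tag{4}$$

We also require that, at every point of $Q$, the source, target and kernel of $V\otimes E_p^\vee\to F$ become globally generated, with no higher cohomology, after tensoring with $E_{p'}$.

Taking sections then maps $Q$ to the relative Grassmannian of quotients of $V\otimes f_*(E_p^\vee\otimes E_{p'})$. This morphism is proper and injective on closed points, hence finite. So the pullback $\Lambda$ of the Plücker bundle is relatively ample. It is $\mathrm{SL}(V)$-linearized, with fibre $\det H^0(F\otimes E_{p'})$.

Geometric invariant theory gives a good quotient $\pi:Q^{ss}\to\bar J$ with $\bar J$ projective over $S$. Semistability can be tested on the fibres over $S$ [Si, Lemma 1.13].

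**Step 3: the weights.** Consider a one-parameter subgroup of $\mathrm{SL}(V)$, with weight spaces $V_i$. Put $F_{\le i}=F_{V_{\le i}}$ and $F_i=F_{\le i}/F_{\le i-1}$. As in [HL, Lemmas 4.4.3 and 4.4.4], the limit point is the direct sum of the quotients $V_i\otimes E_p^\vee\to F_i$, and the Hilbert–Mumford weight is

$$-\sum_ii\,\chi(F_i\otimes E_{p'})=\chi(F\otimes E_{p'})\sum_i\delta(V_{\le i}),$$

where

$$\delta(V')=\frac{\chi(F_{V'}\otimes E_{p'})}{\chi(F\otimes E_{p'})}-\frac{\dim V'}{\dim V}.$$

*Claim.* At a point of $U$ we have $\delta(V')\ge0$. Equality holds exactly when $V'=H^0(F'\otimes E_p)$ for a saturated $F'$ with $\theta(F')=0$, and then $F'=F_{V'}$.

To prove this, let $F'$ be the saturation of $F_{V'}$. By (3) and the choice of $p$,

$$\frac{\dim V'}{\dim V}\le\frac{h^0(F'\otimes E_p)}{\dim V}=\frac{r(F')}r+\varepsilon_p(F')\le\frac{r(F')}r.$$

If either inequality is strict, the two ends differ by at least $1/(r\dim V)$. Since $r(F_{V'})=r(F')$, (3) and (4) then give $\delta(V')>0$.

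If both are equalities, then $\theta(F')=0$ and $V'=H^0(F'\otimes E_p)$. For any such pair $(F',V')$, global generation gives $F_{V'}=F'$, and (3) gives $\delta(V')=0$. This proves the claim.

It follows that $U\subset Q^{ss}$, and that a point of $U$ is GIT-stable exactly when its sheaf is stable. Moreover, the one-parameter subgroups of weight zero induce exactly the filtrations of $F$ by subsheaves with $\theta=0$. Such subsheaves are automatically saturated.

For such a filtration, $\bigoplus F_i$ is a rank-one sheaf. Every subsheaf of each $F_i$ has $\theta\le0$, so the direct sum is semistable. The maps $V_i\to H^0(F_i\otimes E_p)$ are isomorphisms, because $H^1(F_{\le i-1}\otimes E_p)=0$. Therefore every weight-zero limit of a point of $U$ lies in $U$.

**Step 4: the quotient of $U$.** Let $x\in U$. The closure of its orbit in $Q^{ss}$ contains a unique closed orbit, and this orbit contains the limit of $x$ under some one-parameter subgroup [Ke, Theorem 1.4]. The weight is zero, since the limit is GIT-semistable. So the closed orbit lies in $U$.

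If $\pi(y)=\pi(x)$, the orbit closure of $y$ contains the same closed orbit. Since $U$ is open and invariant, $y\in U$. Thus $U=\pi^{-1}(J)$ for an open subscheme $J\subset\bar J$, and $U\to J$ is a good quotient. In characteristic zero good quotients are universal, so $J$ universally corepresents our functor.

By Step 3, S-equivalent sheaves have weight-zero limits in a common orbit, so they have the same image in $J$. Conversely, two sheaves with the same image both have weight-zero limits in the same closed orbit, so they are S-equivalent.

**Step 5: projectivity.** Let $y\in\bar J$ be a closed point in the closure of $J$. A good quotient maps closed invariant sets to closed sets. So $y=\pi(x)$ for some $x\in Q^{ss}$ in the closure of $U$.

Choose a smooth pointed curve $(T,0)\to Q^{ss}$ sending $0$ to $x$ and $T\setminus0$ into $U$. Lemma 7 extends the induced map $T\setminus0\to J$ to a map $T\to J$. Since $\bar J$ is separated, $y\in J$. Thus $J$ is open and closed in $\bar J$, and so it is projective over $S$.

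This proves part (1). Part (2) follows from Lemma 7 and the separatedness of $J$.

**Step 6: line bundles.** The stable line bundles form an open invariant subset of $U$ consisting of GIT-stable points. Their automorphisms are scalars, since the fibres are connected and reduced. So $\mathrm{PGL}(V)$ acts on this subset with trivial stabilizers and closed orbits. By Luna's slice theorem, the subset is a principal bundle over its open image in $J$. That image therefore represents the étale sheaf of stable line bundles with polynomials $(P,C)$.

On an integral fibre, a rank-one sheaf has no nonzero proper saturated subsheaf, so it is stable. This proves part (3).

Finally, let $X\subset\mathfrak X$ be as in §1.1. Its normal bundle is trivial, so the two definitions of $t$ agree. For a union of components $Y$ we have

$$\tau(L|_Y)=e^L\,t\,\frac{1-e^{-Y}}Y\cap[Y].$$

Comparing with (1) gives

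$$e_Y(L+mK)=(d!)^2\bigl(P_LC_{L|_Y}-C_LP_{L|_Y}\bigr)=(d!)^2\,\theta\bigl(\ker(L\to L|_Y)\bigr).$$

These kernels are all the saturated subsheaves of $L$. This proves part (4). ∎

## 6. The condition is not Gieseker stability for $K$

Work over $\mathbb C$. Let $\mathcal Z\to\Delta$ be a smoothing, with smooth total space and affine base, of two elliptic curves meeting at one point. After an étale base change and shrinking, choose a very ample line bundle $\mathcal A$ with degrees $a_1=3$ and $a_2=15$ on the two components.

Let $\mathfrak X\subset\mathcal Z\times\mathbb P^2$ be a general divisor in $|\mathcal A\boxtimes\mathcal O(4)|$. It is smooth by Bertini's theorem. Its special fibre consists of two smooth surfaces meeting transversally along a plane quartic, and $K$ is ample. Adjunction gives

$$[K^2X_i]=8+9a_i,\qquad[c_2X_i]=4+27a_i,\qquad[KX_1X_2]=4.$$

Expanding (1), the coefficient of $m^3$ in $e_{X_1}(mK)$ vanishes. The coefficient of $m^2$ is

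$$\frac{[c_2X][K^2X_1]-[K^2X][c_2X_1]-3[K^2X][KX_1X_2]}6=\frac{494\cdot35-178\cdot85-3\cdot178\cdot4}6=4.$$

So $\mathcal O_X$ is not $K^-$-semistable. On the other hand,

$$\chi(X_i,mK)=\tfrac12[K^2X_i](m^2-m)+2m+\chi(\mathcal O_{X_i}),$$

while $\chi(X,mK)=\frac12[K^2X](m^2-m)+\chi(\mathcal O_X)$. Both quotients $\mathcal O_{X_i}$ have larger slope than $\mathcal O_X$, so $\mathcal O_X$ is Gieseker stable for $K$. The scheme $J$ therefore parametrizes different sheaves from Simpson's space for the canonical polarization.

## References

- [ACK] L. Álvarez-Cónsul, A. King, *A functorial construction of moduli of sheaves*, Invent. Math. 168 (2007).
- [AK] A. Altman, S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. 35 (1980).
- [Ca] L. Caporaso, *A compactification of the universal Picard variety over the moduli space of stable curves*, J. Amer. Math. Soc. 7 (1994).
- [Ch] A. Chowdhury, *Compactifying the relative Picard functor over degenerations of varieties*, arXiv:1608.07737.
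- [DHKMS] H. Dell, X. Hu, P. Kennedy-Hunt, K. Manali Rahul, M. Schimpf, *Coherent sheaves in logarithmic geometry*, arXiv:2604.05053.
- [DMR] M. Develin, M. Macauley, V. Reiner, *Toric partial orders*, Trans. Amer. Math. Soc. 368 (2016).
- [EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [Gr] A. Grothendieck, *Les schémas de Hilbert*, Séminaire Bourbaki, exposé 221 (1961).
- [GRT] D. Greb, J. Ross, M. Toma, *Variation of Gieseker moduli spaces via quiver GIT*, Geom. Topol. 20 (2016).
- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.
- [Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).
- [La] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975).
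- [MPT] D. Mégy, M. Pavel, M. Toma, *Semistability conditions defined by ample classes*, arXiv:2402.07758.
- [Mu] K. Murota, *Discrete Convex Analysis*, SIAM, 2003.
- [OS] T. Oda, C. S. Seshadri, *Compactifications of the generalized Jacobian variety*, Trans. Amer. Math. Soc. 253 (1979).
- [Pa] R. Pandharipande, *A compactification over $\overline M_g$ of the universal moduli space of slope-semistable vector bundles*, J. Amer. Math. Soc. 9 (1996).
- [Si] C. Simpson, *Moduli of representations of the fundamental group of a smooth projective variety I*, Publ. Math. IHÉS 79 (1994).
- [WX] X. Wang, C. Xu, *Nonexistence of asymptotic GIT compactification*, Duke Math. J. 163 (2014); arXiv:1212.0173.
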